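\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\textup{Hom}}
\newcommand{\End}{\textup{End}}
\newcommand{\Fac}{\textup{Fac}}
\newcommand{\proj}{\textup{proj}}
\newcommand{\soc}{\textup{soc}}
\newcommand{\stilt}{\textup{s}\tau\textup{-tilt}}
\newcommand{\tilt}{\textup{tilt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Undecidability of mutation in classical tilting and $\tau$-tilting theory}
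\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic problem in $\tau$-tilting theory is to determine when two support $\tau$-tilting modules are connected by a sequence of mutations. We show that this problem is algorithmically unsolvable, already for a single finite dimensional algebra $\Lambda$ and a single component of its exchange graph. In fact, every computably enumerable equivalence relation reduces to mutation equivalence over $\Lambda$. The proof simulates counter machines inside the $g$-vector fan of a trivial extension of a string algebra. As an application we obtain the same statements for classical tilting modules over the duplicated algebra $\bar\Lambda$, and we show that mutation distance admits no computable bound.
\end{abstract}

\maketitle

\section{Introduction}

Mutation produces new tilting modules from old ones by replacing one indecomposable summand at a time. The resulting exchange graph goes back to Riedtmann and Schofield \cite{RS}, and Happel and Unger identified it with the Hasse diagram of the tilting poset \cite{HU}. Not every summand of a tilting module can be replaced. Adachi, Iyama, and Reiten removed this obstruction by passing to support $\tau$-tilting modules \cite{AIR}, whose exchange graph is regular. Recently Berggren and Serhiyenko showed that no new posets arise in this way: the poset $\stilt\,\Lambda$ is isomorphic to the poset $\tilt\,\bar\Lambda$ of classical tilting modules over the duplicated algebra $\bar\Lambda$ \cite{BS}.

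A single mutation is easy to compute, so in both theories one would like to know which modules can be reached from a given one. We call two modules \emph{mutation equivalent}, and write $T\sim T'$, if they lie in the same component of the exchange graph. The support $\tau$-tilting exchange graph is connected for $\tau$-tilting finite algebras \cite{AIR}, for hereditary algebras \cite{BMRRT}, and for gentle algebras \cite{FGLZ}. It has two components for the Jacobian algebras of once-punctured closed surfaces \cite{Y2}, and Terland found an algebra with four components \cite{T}. For recent results on further algebras coming from surfaces see \cite{HL}. Such results suggest looking for invariants that describe the components in general.

In this article, we prove that no computable description exists. Throughout, $k$ is the algebraic closure of $\mathbb{Q}$ or of a finite field, so that modules can be handed to an algorithm as tuples of matrices. Our main result is the following.

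\begin{thm}\label{thm:intro1}
There is a finite dimensional $k$-algebra $\Lambda$ with the following properties.
\begin{itemize}
\item[(a)] For every computably enumerable equivalence relation $\equiv$ on $\N$ there is a computable map $x\mapsto T_x$ from $\N$ to $\stilt\,\Lambda$ such that $T_x\sim T_y$ if and only if $x\equiv y$.
\item[(b)] There exists $T_*\in\stilt\,\Lambda$ such that no algorithm decides whether a given $T\in\stilt\,\Lambda$ is mutation equivalent to $T_*$.
\end{itemize}
\end{thm}

Mutation equivalence is itself computably enumerable, so part (a) says that it is as complicated as it could be. For instance, the word problem of every finitely presented group reduces to mutation equivalence over this one algebra. We deduce Theorem~\ref{thm:intro1} from an exact simulation of counter systems, which are the undirected versions of Minsky's counter machines, see Section~\ref{sec:counter}.

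\begin{thm}\label{thm:intro2}
For every counter system one can construct a finite dimensional algebra $\Lambda$ and a computable map $\kappa\mapsto T_\kappa$ from configurations to $\stilt\,\Lambda$ such that $T_\kappa\sim T_{\kappa'}$ if and only if $\kappa$ and $\kappa'$ are equivalent.
\end{thm}

The algebra is a trivial extension of a product of string algebras. The main factor is a quotient of a preprojective algebra of type $\tilde A$, so its walls lie in an affine Coxeter arrangement, compare \cite{BKT}. The value of a counter is the position of a weight among a family of parallel hyperplanes. The trivial extension creates two kinds of obstacles to mutation. \emph{Clauses} remove large wedges from the $g$-vector fan, and so impose logical conditions on the weight. \emph{Locks} make a periodic family of hyperplanes impassable whenever certain coordinates are sufficiently negative. Together they force every sequence of mutations starting at some $T_\kappa$ to follow the counter system.

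Combining Theorem~\ref{thm:intro1} with the isomorphism of \cite{BS}, we obtain the following consequences for classical tilting theory.

\begin{corollary}\label{cor:intro}
Let $\Lambda$ be as in Theorem~\ref{thm:intro1}. Then both parts of that theorem hold for $\tilt\,\bar\Lambda$ in place of $\stilt\,\Lambda$. In either setting, no computable function of $\dim_k T$ bounds the number of mutations needed to reach $T_*$ from a module $T\sim T_*$.
\end{corollary}

We are not aware of earlier undecidability results for these exchange graphs. In a neighboring direction, Manolescu and Rozenblyum proved that several equivalence problems for semifree differential graded algebras are undecidable \cite{MR}. Counter machines are a classical tool for word problems, see the survey \cite{KS}, and we borrow the language of locations, invariants, and guards from hybrid automata \cite{HKPV}. The main representation theoretic input is the description of the $g$-vector fan by stability conditions \cite{As, BST, Y1}. We note that our module $T_*$ is not mutation equivalent to $\Lambda$, and that we do not settle whether the existence of a maximal green sequence is decidable.

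Section 2 collects the facts that we need about mutation, stability, and counter systems. In Section 3 we introduce clauses and locks, and determine which paths of weights they forbid and which they allow. The algebra of a counter system is constructed in Section 4. In Section 5 we prove both directions of the simulation and deduce the results above.

\section{Background}

All algebras are basic and finite dimensional over $k$, modules are finite dimensional right modules, and $D=\Hom_k(-,k)$. We write $S(i)$ for the simple module at a vertex $i$, $\nu$ for the Nakayama functor, and $|X|$ for the number of nonisomorphic indecomposable summands of $X$. For a real number $a$ we set $[a]_+=\max(a,0)$.

\subsection{Mutation and stability}
Let $\Lambda$ be an algebra. A \emph{weight} is an element $\theta=(\theta_i)$ of $K_0(\proj\,\Lambda)\otimes\R=\R^{|\Lambda|}$, and we put $\theta(M)=\sum_i\theta_i\dim_k Me_i$. Define
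\[h^+_M(\theta)=\max_{M'\subseteq M}\theta(M'),\qquad h^-_M(\theta)=\max_{M'\subseteq M}\big(-\theta(M/M')\big)=h_M^+(\theta)-\theta(M).\]
These are the tropical $F$-polynomials of \cite{Fei}. They are nonnegative, continuous and positively homogeneous in $\theta$, and additive on direct sums.

Following King \cite{Ki}, a module $M$ is \emph{$\theta$-semistable} if $h^+_M(\theta)=h^-_M(\theta)=0$. Such modules form an abelian length category, whose simple objects are the \emph{$\theta$-stable} modules. We call $M$ \emph{$\theta$-positive} if all of its nonzero quotients have positive weight, and \emph{$\theta$-negative} if all of its nonzero submodules have negative weight. Both are open conditions on $\theta$. There are no nonzero maps from a positive module to a semistable or negative module, nor from a semistable module to a negative one.

By \cite{AIR} support $\tau$-tilting modules correspond to basic two-term silting complexes, compatibly with mutation, and we identify the two. For a two-term presilting complex $X$, let $\mathcal{C}(X)$ be the cone spanned by the classes of its indecomposable summands, and let $\mathcal{C}^\circ(X)$ be its relative interior. These cones form a simplicial fan \cite{DIJ}, called the \emph{$g$-vector fan}. Two silting complexes are related by a mutation exactly when their cones share a facet. Recall also that
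\begin{equation}\label{eq:hom}
\Hom(X,M)\cong\Hom(H^0X,M),\qquad \Hom(X,M[1])\cong D\Hom(M,H^{-1}(\nu X)).
\end{equation}

\begin{thm}\cite{As, BST, Jasso, Y1}\label{thm:fan}
The following statements hold.
\begin{itemize}
\item[(a)] Let $\theta\in\mathcal{C}^\circ(X)$. Then $H^0X$ is $\theta$-positive and $H^{-1}(\nu X)$ is $\theta$-negative. A module $M$ is $\theta$-semistable if and only if $\Hom(X,M)=0=\Hom(X,M[1])$. Up to isomorphism there are exactly $|\Lambda|-|X|$ modules that are $\theta$-stable.
\item[(b)] A connected open set of weights, none of which has a nonzero semistable module, is contained in $\mathcal{C}^\circ(T)$ for some $T\in\stilt\,\Lambda$.
\end{itemize}
\end{thm}

We call a weight \emph{regular} if it lies in $\mathcal{C}^\circ(X)$ with $|X|\geq|\Lambda|-1$. If $T\sim T'$, then any points of $\mathcal{C}^\circ(T)$ and $\mathcal{C}^\circ(T')$ are joined by a continuous path of regular weights. We will obstruct such paths using the next observation.

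\begin{lemma}\label{lem:regular}
Let $\theta$ be regular, and let $M, M'$ be $\theta$-semistable modules, each of which has dimension one at some vertex. Then $M\cong M'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fan}(a) both modules are filtered by the unique $\theta$-stable module. The assumption forces the filtrations to have length one.
\end{proof}

For the opposite direction, let $\mathcal{O}(\Lambda)$ be the open set of those weights that have a neighborhood on which the stable modules have only finitely many dimension vectors.

\begin{lemma}\label{lem:open}
Every point of $\mathcal{O}(\Lambda)$ has a neighborhood covered by finitely many maximal cones. If $\mathcal{C}^\circ(T)$ and $\mathcal{C}^\circ(T')$ meet the same connected component of $\mathcal{O}(\Lambda)$, then $T\sim T'$.
\end{lemma}

\begin{proof}
In a small ball around the point, the weights having a nonzero semistable module lie on finitely many hyperplanes. Applying Theorem~\ref{thm:fan}(b) to the regions of the complement gives the first claim. Hence a path in $\mathcal{O}(\Lambda)$ can be moved off the faces of codimension at least two so that it crosses facets finitely many times, and each crossing is a mutation.
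\end{proof}

Lastly, we recall the link with classical tilting modules, that is, those of projective dimension at most one. The \emph{duplicated algebra} of $\Lambda$ is $\bar\Lambda=\left[\begin{smallmatrix}\Lambda&0\\ D\Lambda&\Lambda\end{smallmatrix}\right]$.

\begin{thm}\cite[Theorem 1.1]{BS}\label{thm:dup}
There is an isomorphism of posets $\bar F:\stilt\,\Lambda\to\tilt\,\bar\Lambda$.
\end{thm}

The map $\bar F$ is built from projective presentations, injective envelopes, and cokernels, so it is computable.

\subsection{Counter systems}\label{sec:counter}
A \emph{counter system} with $d$ counters has finitely many \emph{states} and finitely many \emph{transitions}, each of the form $(q,j,-,q')$ or $(q,j,0,q')$, where $q,q'$ are states and $1\leq j\leq d$. A \emph{configuration} is a pair $(q,\bn)$ consisting of a state and a vector $\bn\in\N^d$. \emph{Equivalence} of configurations is the equivalence relation $\approx$ generated by
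\begin{itemize}
\item $(q,\bn)\approx(q',\bn-\be_j)$ if $(q,j,-,q')$ is a transition and $n_j\geq1$,
\item $(q,\bn)\approx(q',\bn)$ if $(q,j,0,q')$ is a transition and $n_j=0$.
\end{itemize}
An increment is a decrement read backwards, so the steps of a counter machine generate the equivalence relation of a counter system.

\begin{lemma}\label{lem:ceer}
Let $\equiv$ be a computably enumerable equivalence relation on $\N$. Then there is a counter system with a state $q_0$ such that $(q_0,x\be_1)\approx(q_0,y\be_1)$ if and only if $x\equiv y$.
\end{lemma}

\begin{proof}
Choose a total computable function $f$ such that $\{f(x,i)\mid i\in\N\}$ is the class of $x$. By \cite{Mi} some deterministic counter machine with $d\geq 3$ counters turns $(x,i,0,\dots,0)$ into $(f(x,i),0,\dots,0)$ and halts. Precede it by new states that test whether the counters $3,\dots,d$ vanish and get stuck otherwise. Identify the first new state with the halting state, call it $q_0$, and add the transition $(q_0,2,-,q_0)$.

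Assign to each configuration the first configuration with state $q_0$ in its forward run, if there is one. By determinism, this assignment is unchanged by every step that does not start in $q_0$. Therefore on configurations with state $q_0$, the relation $\approx$ is generated by changes of the second counter and by $(x,i,0,\dots,0)\mapsto(f(x,i),0,\dots,0)$. The lemma follows.
\end{proof}

\section{Clauses and locks}

In this section we describe the two mechanisms from which our algebras are assembled. The main results are Proposition~\ref{prop:lock}, which produces invariants of regular paths, and Proposition~\ref{prop:lift}, which produces sequences of mutations.

\subsection{Clauses}
Let $A$ be an algebra. A \emph{clause} is a pair $(V,U)$ of $A$-modules. Given a finite set of clauses and an integer $m\geq3$, we form the trivial extension
\begin{equation}\label{eq:Lambda}
\Lambda=A\ltimes Q,\qquad Q=\bigoplus_{(V,U)}(DV\otimes_kU)^{m}.
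\end{equation}
The algebras $A$ and $\Lambda$ have the same weights. If $M$ is a $\Lambda$-module, then $M\otimes_ADV\cong D\Hom_A(M,V)$. Hence the summand of $Q$ belonging to $(V,U)$ acts on $M$ through $m$ elements of
\begin{equation}\label{eq:action}
\Hom_A(M,V)\otimes_k\Hom_A(U,M).
\end{equation}
The next lemma says that a clause approximately imposes the condition ``$h_V^+=0$ or $h_U^-=0$''.

\begin{lemma}\label{lem:clause}
Let $\Lambda$ be as in \eqref{eq:Lambda}.
\begin{itemize}
\item[(a)] If $\theta$ lies in the $g$-vector fan of $\Lambda$, then every clause satisfies
\[m\,h_V^+(\theta)\,h_U^-(\theta)\leq h_V^+(\theta)^2+h_U^-(\theta)^2.\]
In particular, if $h_V^+(\theta)=h_U^-(\theta)$ then both numbers vanish.
\item[(b)] Let $X$ be a two-term presilting complex over $A$ such that $\Hom(X,V)=0$ or $\Hom(X,U[1])=0$ for every clause. Then $X\otimes_A\Lambda$ is presilting.
\end{itemize}
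\end{lemma}

\begin{proof}
Let $\tilde X$ be a two-term complex of projective $\Lambda$-modules and let $X=\tilde X\otimes_\Lambda A$. The differential of $\tilde X$ is that of $X$ plus a term $\xi$ with entries in $Q$. Since $Q^2=0$, we have an exact sequence
\[\End(X)\xrightarrow{\partial}\Hom(X,X\otimes_AQ[1])\to\Hom(\tilde X,\tilde X[1])\to\Hom(X,X[1])\to0,\]
where $\partial\phi=\xi\phi-\phi\xi$. The complex $\Hom^\bullet_A(X,X\otimes_ADV\otimes_kU)$ is the tensor product of $D\Hom^\bullet_A(X,V)$, which lies in degrees $-1,0$, with $\Hom_A^\bullet(X,U)$, which lies in degrees $0,1$. Thus a clause contributes $\Hom_k(E,F)^m$ to the second term, where $E=\Hom(X,V)$ and $F=\Hom(X,U[1])$. This proves (b).

Now let $\tilde X$ be presilting with class $\theta$. Then $X$ is presilting and $\partial$ is surjective. The component of $\partial\phi$ in $\Hom_k(E,F)^m$ depends only on the endomorphisms of $E$ and $F$ induced by $\phi$. Hence
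\[m\dim E\dim F\leq(\dim E)^2+(\dim F)^2.\]
We have $\theta(M)=\dim\Hom(X,M)-\dim\Hom(X,M[1])$ for every $A$-module $M$, so $\theta(M')\leq\dim\Hom(X,M)$ for all $M'\subseteq M$. Equality holds for the trace of $H^0X$ in $M$, because $\Hom(X,-[1])$ vanishes on $\Fac\,H^0X$. Therefore $\dim\Hom(X,M)=h_M^+(\theta)$ and $\dim\Hom(X,M[1])=h^-_M(\theta)$. This gives (a) for classes of presilting complexes, and the general case follows by homogeneity and continuity.
\end{proof}

\begin{example}\label{ex:kron}
A clause $(S(i),S(j))$ adds $m$ arrows $i\to j$ whose products with all arrows are zero. If $A=k\times k$ and the only clause is $(S(1),S(2))$, then $\Lambda$ is the $m$-Kronecker algebra. In this case Lemma~\ref{lem:clause}(a) is the familiar dimension count showing that the $g$-vector fan misses a wedge, which fills most of the quadrant $\theta_1>0>\theta_2$ when $m$ is large.
\end{example}

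\subsection{Doubled cycles}
For $p\geq2$, let $C_p$ be the algebra with vertices $\Z/p$ and arrows $\alpha_i:i\to i+1$ and $\beta_i:i+1\to i$, in which $\alpha_i\beta_i$, $\beta_i\alpha_i$, and all paths of length $p$ are zero. This is a string algebra, so its indecomposable modules are string and band modules \cite{BR}.

The relations prevent a string from reversing its direction around the cycle. Hence a string module has a basis $b_u,b_{u+1},\dots,b_v$ indexed by an interval of integers, with $b_i$ at the vertex $i$ modulo $p$. For each $u\leq i<v$ either $\alpha_i$ sends $b_i$ to $b_{i+1}$, and we say that the $i$-th arrow points \emph{right}, or $\beta_i$ sends $b_{i+1}$ to $b_i$, and we say that it points \emph{left}. The dimension vector of a band module is a multiple of $(1,\dots,1)$.

The \emph{level} of a weight $\theta$ of $C_p$ is the sum of its coordinates. We extend $\theta$ periodically to $\Z$, and define the \emph{height function} by $H(0)=0$ and $H(i)-H(i-1)=\theta_i$. We also write $\theta[u,v]=\theta_u+\dots+\theta_v$. The sums with $1\leq u\leq v\leq p-1$ are called the \emph{interval sums} of $\theta$. If $\theta$ has level one and $\theta_v\leq 0$, then the \emph{arc} of $v$ is the image of $[H(v),H(v-1)]$ in $\R/\Z$. If $\theta_v>0$, then the arc of $v$ is empty.

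\begin{lemma}\label{lem:cycle}
All weights of positive level belong to $\mathcal{O}(C_p)$. If $\theta$ has level one and $B$ is $\theta$-stable, then some interval sum is an integer, and the arcs of the vertices occurring in $\soc\,B$ have a common point.
\end{lemma}

\begin{proof}
A band module has positive weight, so a stable module $B$ is a string on an interval $[u,v]$ with $\theta[u,v]=0$. This bounds $v-u$ locally uniformly in $\theta$, and in level one it makes some interval sum an integer. Let $\lambda=H(u-1)=H(v)$. If the $i$-th arrow points right, then the string on $[u,i]$ is a quotient of $B$, so $H(i)\geq\lambda$. Similarly, $H(i)\leq\lambda$ if it points left. The socle is spanned by the $b_i$ at which no arrow starts, and for these we obtain $H(i)\leq\lambda\leq H(i-1)$.
\end{proof}

Next we define modules that compare a single coordinate with an integer. Let $p\geq 3$, $1\leq v\leq p-1$, and $a\geq0$. Orient the cycle so that $0$ is its only source and $v$ is its only sink. Let $M(v,a)$ be the representation with $k^{a+1}$ at $v$ and $k^a$ elsewhere, in which the two arrows ending at $v$ are the inclusions of the first and of the last $a$ coordinates, and the other arrows are identities. In level one we have $\theta(M(v,a))=\theta_v+a$.

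\begin{lemma}\label{lem:test}
Let $\theta$ have level one and let $M=M(v,a)$.
\begin{itemize}
\item[(a)] If all interval sums are at most $2$, then $h_M^+(\theta)\leq 2a+2$.
\item[(b)] Suppose that all interval sums are less than $\frac12$. Then $M$ is $\theta$-negative if $\theta_v<-a$, and $\theta$-positive if $\theta_v>-a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M'$ be a nonzero submodule with dimension vector $(l_i)$. The numbers $l_i$ weakly increase along both paths from $0$ to $v$. Moreover $l_v>l_0$, since the two inclusions map a nonzero subspace of $k^a$ to different subspaces. Hence $\theta(M')$ equals $l_0$ plus the sums of $\theta$ over the $l_v-l_0$ intervals $\{i\mid l_i\geq j\}$ with $l_0<j\leq l_v$, all of which contain $v$. This gives (a).

For (b) it remains to consider proper submodules, so $l_0\leq a-1$. Each of the above sums is less than $\frac12$ and also less than $\theta_v+1$. If $\theta_v<-a$, then
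\[\theta(M')<l_0+(l_v-l_0)(1-a)\leq0.\]
For the last claim it suffices to show that $\theta(M')<\theta_v+a$. If $l_v\leq a$, then $\theta(M')<l_0+(\theta_v+1)+(l_v-l_0-1)\leq\theta_v+a$. If $l_v=a+1$, then the smallest interval is $\{v\}$, so $\theta(M')<l_0+\theta_v+(a-l_0)$.
\end{proof}

\subsection{Locks}\label{sec:locks}
Fix $C=C_p$, which we call the \emph{main cycle}.

\begin{definition}
A \emph{lock} consists of two vertices $1\leq s<t\leq p-1$, a set $W$ of at most two vertices strictly between them, called its \emph{switches}, and a further vertex $r$ if $W\neq\emptyset$. To the lock we attach a copy of $C_{|W|+2}$, whose vertices $z_v$ are indexed by $v\in\{s,t\}\cup W$ and are called \emph{fingers}. The \emph{pin} of a finger is defined by $\rho(z_s)=s$, $\rho(z_t)=t$, and $\rho(z_w)=r$ for $w\in W$. Each finger $z=z_v$ contributes the \emph{finger clauses}
\[(S(z),S(v)),\qquad (S(z),S(\rho(z))),\qquad (S(\rho(z)),S(z)).\]
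\end{definition}

For the rest of this section we fix finitely many locks and finitely many pairs of $C$-modules, called the \emph{main clauses}. Let $A$ be the product of $C$ with the doubled cycles attached to the locks, and let $\Lambda$ be given by \eqref{eq:Lambda} for all main clauses and finger clauses. By the level and the interval sums of a weight of $\Lambda$ we mean those of its restriction to $C$. We begin with some signs that mutation cannot change.

\begin{lemma}\label{lem:signs}
Let $\theta$ be a regular weight of $\Lambda$. Then the restriction of $\theta$ to each factor of $A$ has nonzero level, and $\theta_z+\theta_{\rho(z)}\neq0$ for every finger $z$.
\end{lemma}

\begin{proof}
Suppose that the level on some factor is zero, so that its height function $H$ is periodic. By Lemma~\ref{lem:regular} at most one simple module is semistable, so $H$ is not constant. Choose $\lambda$ strictly between its extreme values, and let the $i$-th arrow point right if $H(i)\geq\lambda$ and left otherwise. Both directions occur, so putting $k$ at every vertex of the factor and nonzero scalars on these arrows yields a one-parameter family of nonisomorphic modules. Let the $i$-th arrow carry the flow $|H(i)-\lambda|$. Then the weight of a vertex is its outflow minus its inflow, so a set of vertices that is closed under successors has nonpositive weight. Hence all of these modules are semistable, which contradicts Lemma~\ref{lem:regular}.

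If $\theta_z+\theta_{\rho(z)}=0$, then Lemma~\ref{lem:clause}(a) for the last two finger clauses gives $\theta_z=\theta_{\rho(z)}=0$. So two simple modules are semistable, which is again impossible.
\end{proof}

The \emph{reading} of a lock is the continuous function
\[\Delta(\theta)=\theta[s,t]+Z(\theta),\qquad\text{where } Z(\theta)=\sum_z[\theta_z]_+\]
and the sum runs over the fingers of the lock.

\begin{prop}\label{prop:lock}
Let $\theta$ be a regular weight of $\Lambda$ of level one whose interval sums are at most $2$. Suppose that the fingers of a lock satisfy $\sum_z\theta_z>0$ and $\theta_z<-\theta_{\rho(z)}\leq2$, and that $\theta_w\leq-13$ for all $w\in W$. Then $-\Delta(\theta)\notin\N$. Moreover, $\Delta(\theta)<0$ if $W\neq\emptyset$.
\end{prop}

\begin{proof}
There are at most four fingers, so $0<Z\leq8$. If $w\in W$, then $\Delta\leq2+\theta_w+2+8<0$. Now suppose that $\Delta=-a$ with $a\in\N$. We construct a semistable module from a string on $[s,t+ap]$ by attaching each finger $z_v$ of positive weight to a basis vector at the vertex $v$.

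The finger $z_s$ is attached to $b_s$, and $z_t$ is attached to $b_{t+ap}$. For a switch $w$ consider the numbers $\theta[s,w-1+jp]$ with $0\leq j\leq a$. They increase in steps of one, the first is at most $2$, and the last equals $-Z-\theta[w,t]\geq-8+13-2>0$. Thus one of them lies in $[0,2]$, and we attach $z_w$ to the corresponding $b_{w+jp}$.

Let $f(i)$ be $\theta[s,i]$ plus the weights of the positive fingers attached to $b_s,\dots,b_i$, so that $f(t+ap)=0$. For $s\leq i<t+ap$, let the $i$-th arrow point right if $f(i)\geq0$ and left otherwise. In this range $f(i)>0$ for $i\equiv s-1$ and $f(i)<0$ for $i\equiv t$ modulo $p$. Hence no $p$ consecutive arrows point the same way, and we obtain a $C$-module.

Every positive finger is attached to a vector in the socle. Indeed, if $\theta_{z_s}>0$ then $f(s)=\theta_s+\theta_{z_s}<0$. If $\theta_{z_t}>0$ then $f(t+ap-1)=-\theta_t-\theta_{z_t}>0$. For a switch we have $f(w+jp-1)\geq0$ and $f(w+jp)\leq2-13+8<0$. Therefore we obtain a $\Lambda$-module $M$ by adding one basis vector for each positive finger $z_v$, and letting one of the arrows $z_v\to v$ send it to the chosen $b_i$. The remaining summands of $Q$ act by zero.

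We claim that $M$ is semistable. Let $M'$ be a submodule. Consider the set of all $b_i$ that occur as the term of largest index in an element of $M'$ lying at a single vertex, together with the fingers that belong to $M'$. This set has the same dimension vector as $M'$. It is closed under successors, because each arrow of $C$ shifts the indices of all basis vectors that it does not annihilate by the same amount. Let the $i$-th arrow carry the flow $|f(i)|$, and let the arrow leaving a finger $z$ carry the flow $\theta_z$. As in Lemma~\ref{lem:signs}, we conclude that $\theta(M')\leq0=\theta(M)$.

At least one finger $z_v$ is positive, and $M$ has dimension one there. Two different choices among the $m$ arrows $z_v\to v$ give modules with different annihilators. This contradicts Lemma~\ref{lem:regular}.
\end{proof}

We now turn to the paths that the clauses and locks allow.

\begin{definition}\label{def:adm}
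A weight $\theta$ of $C$ of level one is \emph{admissible} if it satisfies the following conditions:
\begin{itemize}
\item[(a)] for every main clause $(V,U)$, the module $V$ is $\theta$-negative or $U$ is $\theta$-positive,
\item[(b)] $\theta_x<0$ for every pin $x$,
\item[(c)] for every lock, either the arcs of $s$ and $t$ are disjoint, or else $\theta_w>0$ for some $w\in W$ and the arcs of $s$ and $r$ are disjoint.
\end{itemize}
It is \emph{generic} if none of its interval sums is an integer.
\end{definition}

Admissibility is an open condition in level one. We write weights of $\Lambda$ as pairs $(\theta,\zeta)$, where $\zeta$ lists the coordinates at the fingers, and we put $\mathbf{1}=(1,\dots,1)$.

\begin{prop}\label{prop:lift}
For every generic admissible weight $\theta$ there is a unique $T(\theta)\in\stilt\,\Lambda$ whose open cone contains $(\theta,\epsilon\mathbf{1})$ for all sufficiently small $\epsilon>0$. If two such weights $\theta,\theta'$ are joined by a path of admissible weights, then $T(\theta)\sim T(\theta')$.
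\end{prop}

\begin{proof}
We first study a neighborhood of $(\theta,0)$, where $\theta$ is admissible and regular for $C$. Say $\theta\in\mathcal{C}^\circ(X)$, and regard $X$ as a complex over $A$. It satisfies the hypothesis of Lemma~\ref{lem:clause}(b). For main clauses this follows from Definition~\ref{def:adm}(a), Theorem~\ref{thm:fan}(a), and \eqref{eq:hom}, and for finger clauses it holds because $X$ is a complex of $C$-modules. Thus $\tilde X=X\otimes_A\Lambda$ is presilting, and $(\theta,0)\in\mathcal{C}^\circ(\tilde X)$.

Let $\mathcal{N}$ be an open ball around $(\theta,0)$ on which the level is positive, $H^0\tilde X$ is positive, and $H^{-1}(\nu\tilde X)$ is negative. Let $M$ be semistable for some weight in $\mathcal{N}$. By \eqref{eq:hom} we have $\Hom(\tilde X,M)=0=\Hom(\tilde X,M[1])$. By adjunction, the component $M_C$ of the $A$-module $M$ at the factor $C$ is $\theta$-semistable. Let $\mathcal{Z}$ be the convex open cone of those $\zeta$ whose sum over the fingers of each lock is positive. We claim that there is a nonempty open subcone $\mathcal{Z}_\theta\subseteq\mathcal{Z}$ such that $MQ=0$ whenever the weight lies in $\mathcal{N}\cap(\R^p\times\mathcal{Z}_\theta)$.

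If $X$ is silting over $C$, then $M_C=0$. Every clause involves a $C$-module, so $MQ=0$ by \eqref{eq:action}, and we take $\mathcal{Z}_\theta=\mathcal{Z}$.

Otherwise $M_C$ is filtered by the unique $\theta$-stable $C$-module $B$. Then each lock has a finger $z_v$ such that neither $v$ nor $\rho(z_v)$ occurs in $\soc\,B$. Indeed, $z_s$ or $z_t$ has this property unless both $s$ and $t$ occur. In that case their arcs meet by Lemma~\ref{lem:cycle}, so Definition~\ref{def:adm}(c) provides a switch $w$ with $\theta_w>0$, and the same lemma shows that neither $w$ nor $r$ occurs. Choose one such finger in each lock, and let $\mathcal{Z}_\theta$ consist of the $\zeta\in\mathcal{Z}$ that are negative at all other fingers.

Now apply \eqref{eq:action}. The main clauses act on $M$ by zero because of Definition~\ref{def:adm}(a), and the clauses $(S(\rho(z)),S(z))$ do so because of Definition~\ref{def:adm}(b). It follows that every $A$-linear map $M\to S(z)$ is $\Lambda$-linear, and so it vanishes if $z$ has negative weight. Hence the remaining clauses of such a finger act by zero. Those of a chosen finger $z_v$ act by zero since neither $S(v)$ nor $S(\rho(z_v))$ embeds in $M_C$. This proves the claim. Applying Lemma~\ref{lem:cycle} to each factor of $A$, we obtain
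\begin{equation}\label{eq:nbhd}
\mathcal{N}\cap(\R^p\times\mathcal{Z}_\theta)\subseteq\mathcal{O}(\Lambda).
\end{equation}

If $\theta$ is generic, then it lies in the interior of a maximal cone of $C$ by Lemmas~\ref{lem:open} and~\ref{lem:cycle} and Theorem~\ref{thm:fan}(a). So $M$ is supported at the fingers, and $M=0$ when all fingers have positive weight. By Theorem~\ref{thm:fan}(b) this defines $T(\theta)$.

Finally, let $\theta(\sigma)$, $0\leq\sigma\leq1$, be an admissible path between generic weights. By Lemmas~\ref{lem:open} and~\ref{lem:cycle} we may assume that it is regular for $C$ and meets facets at finitely many times. Since $\mathcal{Z}$ is convex, there is a path $\zeta(\sigma)\in\mathcal{Z}_{\theta(\sigma)}$ that starts and ends at $\mathbf{1}$. By \eqref{eq:nbhd} and compactness of $[0,1]$, the path $(\theta(\sigma),\epsilon\zeta(\sigma))$ lies in $\mathcal{O}(\Lambda)$ for all sufficiently small $\epsilon>0$. Now the statement follows from Lemma~\ref{lem:open}.
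\end{proof}

\section{Construction of the algebra $\Lambda$}

In this section we fix a counter system and specify the main cycle, the locks, the main clauses, and the integer $m$. We put $K=1000$, and make no attempt to optimize the constants.

\subsection{Counters}
Each counter occupies a run of consecutive vertices of the main cycle, in the order
\[y_0,\ y_K,\ \langle s_1\rangle,\ \langle r_1\rangle,\ c,\ \langle r_2\rangle,\ \langle s_2\rangle,\ g,\ w_1,\ w_2,\ w_3,\ \langle t_2\rangle,\ \langle t_1\rangle.\]
Here $\langle x\rangle$ stands for three vertices $x^-,x,x^+$, and we call $x^\pm$ the \emph{flanks} of $x$. We omit the counter from the notation. It has three locks, with readings $\Delta_i$ and finger terms $Z_i$.
\[\begin{array}{c|cccc}
\text{lock}&s&t&W&r\\\hline
1&s_1&t_1&\{w_1\}&r_1\\
2&s_2&t_2&\{w_2\}&r_2\\
3&s_1&t_1&\{g,w_3\}&r_1
\end{array}\]

The idea is as follows. The value $n$ is stored as $\lfloor-\Delta_2\rfloor=Kn+29$, and $\theta_g$ is close to $-Kn$. To decrement, we copy the value to lock 1, release lock 2, change $\theta_c$ by $K$, and copy the value back. The vertices $y_0$ and $y_K$ verify that the two copies are exact. Lock 3 can be passed with $w_3$ closed only if $n=0$.

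\subsection{The control graph}
We define a finite graph $\Gamma$, whose vertices are called \emph{locations}. A location carries \emph{invariants} of the form $\theta_v\leq-a$, and an edge may carry a \emph{guard} of the form $\theta_v\geq-a$. We say that a location \emph{closes} $w$ if it has the invariant $\theta_w\leq-14$.

Every state is a location, and it closes the switch $w_2$ of every counter. For a transition $(q,j,-,q')$ or $(q,j,0,q')$ we add the first or the second of the following paths, respectively. The inner locations are new, and the labels are guards.
\[\xymatrix@C=34pt@R=12pt{
q\ar@{-}[r]^{\theta_{y_0}\geq0}&\ell_1\ar@{-}[r]&\ell_2\ar@{-}[r]&\ell_3\ar@{-}[r]^{\theta_{y_K}\geq0}&\ell_4\ar@{-}[r]&\ell_5\ar@{-}[r]&q'\\
q\ar@{-}[r]^{\theta_c\geq-1}&\ell_6\ar@{-}[r]&\ell_7\ar@{-}[r]&q'}\]
The guards and the table below refer to the $j$-th counter. In addition, the new locations close the switch $w_2$ of every other counter.
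\[\begin{array}{c|c|c}
\text{location}&\text{closes}&\text{further invariant}\\\hline
\ell_1&w_1,w_2&\theta_g\leq-500\\
\ell_2&w_1,w_2&\theta_{y_0}\leq-4\\
\ell_3&w_1&\\
\ell_4&w_1,w_2&\\
\ell_5&w_1,w_2&\theta_{y_K}\leq-4\\
\ell_6&w_2,w_3&\\
\ell_7&w_2,w_3&\theta_c\leq-999
\end{array}\]
Lastly, we add a loop without a guard at every location. Note that an edge is determined by its endpoints.

Each location $\ell$ and each edge $e$ gives a vertex $u_\ell$ or $u_e$ of the main cycle, called its \emph{token}. We place the tokens $u_\ell$ consecutively between two new vertices, which are the vertices $s,t$ of a lock without switches. We do the same for the tokens $u_e$, using another such lock. The vertices $1,\dots,p-1$ are the runs of all counters followed by these two runs. Let $n_\Gamma$ be the number of tokens, and put $L=2n_\Gamma+10$.

\subsection{The main clauses}
There are three groups of main clauses. A module is \emph{thin} if it has dimension at most one at each vertex.

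\emph{Bounding clauses.} Orient the main cycle with source $0$ and sink $1$, and let $R$ be the thin module with identity maps on all of these arrows. For $1\leq u\leq v\leq p-1$, let $Y(u,v)$ be the thin string module with top $S(0)$ that is supported on the complement of $[u,v]$. Its nonzero quotients are the $Y(u',v')$ with $[u',v']\supseteq[u,v]$, and in level one it has weight $1-\theta[u,v]$. For each $1\leq v\leq p-1$ other than the vertices $g$, define $a_v$ as follows.
\[\begin{array}{c|ccccc}
v&\text{pins and flanks}&y_0,y_K&w_1,w_2,w_3&c&\text{tokens}\\\hline
a_v&1&6&16&K+1&L+2
\end{array}\]
The bounding clauses are all pairs $(R,Y(u,v))$ and $(R,M(v,a_v))$.

\emph{Control clauses.} These are
\begin{itemize}
\item $(M(u_e,L),\,M(u_\ell,1))$ whenever $\ell$ is not an endpoint of $e$,
\item $(M(v,a),\,M(u_\ell,1))$ for each invariant $\theta_v\leq-a$ of a location $\ell$,
\item $(M(u_e,L),\,M(v,a))$ for each guard $\theta_v\geq-a$ of an edge $e$.
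\end{itemize}

\emph{Copying clauses.} For each counter, let $V_0$ be the direct sum of the simple modules at its six pins and their flanks. Let $U_0$ be the direct sum of the twelve uniserial modules of length two with top $S(x^\pm)$ and socle $S(x)$, where $x$ is one of its pins. For $a\in\{0,K\}$ we take the two clauses
\begin{align}
&\big(M(y_a,1)\oplus M(c,a)\oplus V_0,\ \ M(y_a,3)\big),\label{eq:copy1}\\
&\big(M(y_a,1),\ \ M(y_a,3)\oplus M(c,a)\oplus U_0\big).\label{eq:copy2}
\end{align}

It remains to choose $m$. Let $\mathcal{B}$ be the set of weights of level one such that all interval sums are at most $2$ and $\theta_v\geq-a_v-1$ whenever $a_v$ is defined. The proper nonzero submodules of $R$ are supported on intervals, so $1\leq h_R^+\leq2$ on $\mathcal{B}$. We also have $h^-_{Y(u,v)}\leq1$ on $\mathcal{B}$, and $h^+_{V_0}$ and $h^-_{U_0}$ are bounded there. Lemma~\ref{lem:test}(a) bounds $h^+_{M(v,a)}$ for all $v$, and therefore also $h^-_{M(v,a)}=h^+_{M(v,a)}-\theta_v-a$ whenever $a_v$ is defined. No module $M(g,a)$ is a summand of the second entry of a clause. Hence we obtain an explicit integer $\mu\geq 1$ such that $h_V^+\leq\mu$ and $h_U^-\leq\mu$ on $\mathcal{B}$ for every main clause $(V,U)$.

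\begin{definition}
The \emph{algebra of the counter system} is the algebra $\Lambda$ of Section~\ref{sec:locks} for these locks and main clauses, with $m=5\mu$.
\end{definition}

By Lemma~\ref{lem:clause}(a), every weight $\theta\in\mathcal{B}$ in the $g$-vector fan of $\Lambda$ satisfies
\begin{equation}\label{eq:half}
\min\big(h_V^+(\theta),h_U^-(\theta)\big)\leq\tfrac{2\mu}{m}<\tfrac12\qquad\text{for every main clause }(V,U).
\end{equation}

\section{Computations as mutations}

In this section we assign a support $\tau$-tilting $\Lambda$-module to each configuration. We show that equivalent configurations give mutation equivalent modules, and then we prove the converse.

\subsection{The modules $T_\kappa$}
Let $\gamma=\frac1{4p}$ and $\delta=\frac\gamma{100}$. We describe weights of $C$ of level one by their coordinates at $1,\dots,p-1$.

A location token is \emph{cold} if it has weight $0$ and \emph{hot} if it has weight $-L-\frac12$. An edge token is \emph{cold} if it has weight $-L-1$ and \emph{hot} if it has weight $-\frac12$. We say that a weight is \emph{at $\ell$} if the tokens of $\ell$ and of its loop are hot and all other tokens are cold. A vertex $w_i$ is \emph{open} if it has weight $\gamma$ and \emph{shut} if it has weight $-15$. For each counter we abbreviate
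\[E=\theta_g+\theta_{w_1}+\theta_{w_2}+\theta_{w_3}.\]

\begin{definition}
The weight $\theta^\kappa$ of a configuration $\kappa=(q,\bn)$ is at $q$, and all pins and flanks have weight $-\delta$. For a counter with value $n$, the vertex $w_2$ is shut, $w_1$ and $w_3$ are open, and
\[\theta_{y_0}=\theta_{y_K}=-2,\qquad\theta_c=0,\qquad E=-Kn-30+2\gamma.\]
\end{definition}

With this value of $E$, we have $\theta_g=-Kn-15$ when one of the $w_i$ is shut and two are open, and $\theta_g=-Kn+\gamma$ when two are shut and one is open.

\begin{prop}\label{prop:path}
The weights $\theta^\kappa$ are admissible. If $\kappa\approx\kappa'$, then $\theta^\kappa$ and $\theta^{\kappa'}$ are joined by a path of admissible weights.
\end{prop}

\begin{proof}
In all weights considered below, the pins have weight $-\delta$, the coordinates at $1,\dots,p-1$ are at most $\gamma$, and $\theta_v>-a_v$. In particular all interval sums are less than $\frac14$, so Lemma~\ref{lem:test}(b) applies, and Definition~\ref{def:adm}(a) holds for the bounding clauses. It holds for the control clauses whenever the weight is at a location whose invariants hold strictly, and for the copying clauses whenever $-3<\theta_{y_a}<-1$.

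The arcs of the vertices $s,t$ of a lock are disjoint if $\theta[s,t]$ has distance more than $2\delta$ from $\Z$. This always holds for the two locks without switches, because we keep the sum of their tokens fixed in $\frac12+\Z$. The flanks will stay in $[-\delta,2\delta]$, so it also holds for lock 2 when $E\in2\gamma+\Z$, and for locks 1 and 3 when $E+\theta_c$ is within $\delta$ of $2\gamma+\Z$. In particular $\theta^\kappa$ is admissible. When the flanks have weight $-\delta$, the arcs of $s_i$ and $r_i$ are disjoint, and then Definition~\ref{def:adm}(c) also holds for any lock having a switch of positive weight.

We use two kinds of moves. Suppose that the weight is at $\ell$, and that $e$ is an edge from $\ell$ to $\ell'$ such that its guard and the invariants of $\ell$ and $\ell'$ hold strictly. To \emph{jump} to $\ell'$, we exchange the weights of three pairs of tokens, one pair after another and along straight lines: first the loop at $\ell$ and $e$, then $\ell$ and $\ell'$, and then $e$ and the loop at $\ell'$. At all times each location that is not cold is an endpoint of each edge that is not cold. Thus the control clauses remain satisfied.

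Next suppose that $\theta_c=-a$ with $a\in\{0,K\}$. To \emph{raise} $y_a$, we move $\theta_c$ to $-a+\delta$ and the flanks to $2\delta$, and then move $\theta_{y_a}$ from $-2$ to $\gamma$. During the last step the second entries of both \eqref{eq:copy1} and \eqref{eq:copy2} are positive. To \emph{lower} $y_a$, we leave the flanks at $-\delta$, move $\theta_c$ to $-a-\delta$, and then move $\theta_{y_a}$ from $-2$ to $-5$. During the last step the first entries of both clauses are negative. To \emph{reset} $y_a$ is to reverse these steps.

It suffices to treat a single transition. Let $n$ be the value of the counter concerned, and keep $E$ fixed whenever some $w_i$ is opened or shut. For a transition $(q,j,-,q')$ with $n\geq1$ we proceed as follows.
\begin{enumerate}
\item Shut $w_1$, so that $\theta_g=-Kn+\gamma<-500$. Raise $y_0$, jump to $\ell_1$, and reset $y_0$. Lower $y_0$, jump to $\ell_2$ and then to $\ell_3$, and reset $y_0$.
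\item Open $w_2$. Move $\theta_c$ from $0$ to $-K$ while keeping $E+\theta_c$ fixed. Shut $w_2$.
\item Raise $y_K$, jump to $\ell_4$, and reset $y_K$. Lower $y_K$, jump to $\ell_5$ and then to $q'$, and reset $y_K$.
\item Open $w_1$. Move $\theta_c$ from $-K$ to $0$ while keeping $E$ fixed.
\end{enumerate}
This increases $E$ by $K$, so we arrive at the weight of $(q',\bn-\be_j)$. The arcs of $s_2,t_2$ meet only in step (2), while $w_2$ is open. The arcs of $s_1,t_1$ meet only in step (4), while $w_1$ and $w_3$ are open. Hence the path is admissible.

For a transition $(q,j,0,q')$ with $n=0$ we shut $w_3$, so that $\theta_g=\gamma$, and jump to $\ell_6$. Keeping $E$ fixed, we move $\theta_c$ to $-K$, jump to $\ell_7$ and then to $q'$, move $\theta_c$ back to $0$, and open $w_3$. While $\theta_c$ moves, lock 1 has the positive switch $w_1$ and lock 3 has the positive switch $g$. So this path is admissible as well.
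\end{proof}

The interval sums of the weights $\theta^\kappa$ take finitely many values modulo $\Z$. Hence there is a rational weight $\pi$ of level zero, with coordinates of absolute value less than $\delta/p^2$, such that every $\theta^\kappa+\pi$ is generic. The first two paragraphs of the above proof show that the segment from $\theta^\kappa$ to $\theta^\kappa+\pi$ is admissible. We define
\[T_\kappa=T(\theta^\kappa+\pi).\]
This module is computable from $\kappa$. Indeed, we may enumerate the two-term silting complexes until we find one whose open cone contains $(\theta^\kappa+\pi,\epsilon\mathbf{1})$ for all small $\epsilon>0$. Propositions~\ref{prop:lift} and~\ref{prop:path} give the following.

\begin{corollary}\label{cor:forward}
If $\kappa\approx\kappa'$ then $T_\kappa\sim T_{\kappa'}$.
\end{corollary}

\subsection{Arbitrary sequences of mutations}
Now suppose that $T_\kappa\sim T_{\kappa'}$. Fix a path of regular weights from $(\theta^\kappa+\pi,\epsilon\mathbf{1})$ to $(\theta^{\kappa'}+\pi,\epsilon\mathbf{1})$, where $0<\epsilon<\delta/10$ is sufficiently small. From now on $\theta$ denotes a point of this path, including its coordinates at the fingers.

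By Lemma~\ref{lem:signs} the level stays positive, so after rescaling we may assume that it equals one. The same lemma shows that along the whole path $\sum_z\theta_z>0$ for each lock, and $\theta_z<-\theta_{\rho(z)}$ for each finger. In particular,
\begin{equation}\label{eq:finger}
[\theta_z]_+\leq[-\theta_{\rho(z)}]_+.
\end{equation}

\begin{lemma}\label{lem:bounded}
The path stays in $\mathcal{B}$.
\end{lemma}

\begin{proof}
It starts in the closed set $\mathcal{B}$. Whenever $\theta\in\mathcal{B}$ we have $h_R^+(\theta)\geq1$, so \eqref{eq:half} gives $h_U^-(\theta)<\frac12$ for every bounding clause $(R,U)$. Then all interval sums are less than $\frac32$ and $\theta_v>-a_v-\frac12$. Hence the path never reaches the boundary of $\mathcal{B}$.
\end{proof}

Thus \eqref{eq:half} holds at all times, and Proposition~\ref{prop:lock} applies to a lock whenever its switches have weight at most $-13$. Moreover, all pins and flanks have weight in $[-2,2]$. Next we show that the path follows a walk in the control graph. We say that an invariant or a guard holds \emph{approximately} if it fails by less than $\frac12$.

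\begin{lemma}\label{lem:walk}
The time interval can be divided into finitely many consecutive closed intervals, each labeled by a location, with the following properties.
\begin{itemize}
\item[(a)] The labels form a walk in $\Gamma$, using no loops, from the state of $\kappa$ to the state of $\kappa'$.
\item[(b)] The invariants of a label hold approximately throughout its interval.
\item[(c)] At the common endpoint of two consecutive intervals, the guard of the corresponding edge holds approximately.
\end{itemize}
\end{lemma}

\begin{proof}
Consider either lock without switches. Its reading is negative at the start, so by Proposition~\ref{prop:lock} it changes by less than one. The reading minus the sum of the tokens always lies in $[-4,8]$, and it has absolute value less than $\frac12$ at the start. Hence the sum of the tokens stays within distance $10$ of its initial value. Since $L=2n_\Gamma+10$, we obtain
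\[\sum_\ell\theta_{u_\ell}<-2n_\Gamma,\qquad\sum_e(\theta_{u_e}+L+1)>2n_\Gamma.\]
Call a location $\ell$ \emph{active} if $\theta_{u_\ell}<-\frac32$, and an edge $e$ \emph{active} if $\theta_{u_e}>-L+\frac12$. By the above, at all times there are an active location and an active edge.

An active location has $h^-_{M(u_\ell,1)}(\theta)>\frac12$, and an active edge has $h^+_{M(u_e,L)}(\theta)>\frac12$. Applying \eqref{eq:half} to the control clauses, we see that every active location is an endpoint of every active edge, and that their invariants and guards hold approximately.

Being active is an open condition. By compactness we can divide time into closed intervals, on each of which some fixed location is active, and we merge consecutive intervals with equal labels. At a common endpoint both labels are active, so an active edge must join them. At the two ends of the path the only active locations are the states of $\kappa$ and $\kappa'$, respectively.
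\end{proof}

For a fixed counter, put $N_i=\lfloor-\Delta_i\rfloor$ for $i=1,2$. By Proposition~\ref{prop:lock} and Lemma~\ref{lem:walk}(b), the integer $N_i$ is constant as long as the walk stays in locations that close $w_i$. So far we have controlled the coordinates only approximately. The next lemma is exact, and this is what prevents errors from accumulating.

\begin{lemma}\label{lem:copy}
Let $a\in\{0,K\}$, and consider a time interval on which $N_1$ and $N_2$ are constant. If it contains a time with $\theta_{y_a}>-\frac12$ and a time with $\theta_{y_a}<-\frac72$, then $N_1=N_2+a$.
\end{lemma}

\begin{proof}
Let $(V,U)$ be either of the clauses \eqref{eq:copy1} and \eqref{eq:copy2}. At the first of the two times $h_V^+>\frac12$, and at the second $h_U^->\frac12$. By \eqref{eq:half} the function $h_V^+-h_U^-$ changes sign. Hence by Lemma~\ref{lem:clause}(a) there is a time in between at which $h_V^+=h_U^-=0$.

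Write $\bar x=[-\theta_x]_+$ for a pin $x$. By \eqref{eq:finger} we have $0\leq Z_i\leq\bar s_i+\bar r_i+\bar t_i$ for $i=1,2$. Moreover,
\begin{equation}\label{eq:diff}
\Delta_1-\Delta_2=\theta_c+\Theta+Z_1-Z_2,
\end{equation}
where $\Theta$ is the sum of the weights of the twelve vertices $s_1$, $s_1^+$, $\langle r_1\rangle$, $\langle r_2\rangle$, $s_2^-$, $t_2^+$, $t_1^-$, $t_1$.

At the time provided by \eqref{eq:copy1} we have $\theta_c\leq-a$, and all pins and flanks have nonpositive weight. Thus $\Theta\leq-\bar s_1-\bar r_1-\bar t_1\leq-Z_1$, so $\Delta_1-\Delta_2\leq-a$. This gives $N_1\geq N_2+a$.

At the time provided by \eqref{eq:copy2} we have $\theta_c\geq-a$, and $\theta_{x^\pm}\geq\bar x$ for each of the six pins $x$. Hence the sums over $\{s_1,s_1^+\}$, over $\langle r_1\rangle$, and over $\{t_1^-,t_1\}$ are nonnegative, while the sum over $\langle r_2\rangle$ is at least $\bar r_2$. Thus $\Theta\geq\bar r_2+\bar s_2+\bar t_2\geq Z_2$, so $\Delta_1-\Delta_2\geq-a$. This gives $N_1\leq N_2+a$.
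\end{proof}

We can now prove the converse of Corollary~\ref{cor:forward}.

\begin{prop}\label{prop:backward}
If $T_\kappa\sim T_{\kappa'}$ then $\kappa\approx\kappa'$.
\end{prop}

\begin{proof}
At either end of the path, a counter with value $n$ has $N_2=Kn+29$. We show by induction along the walk of Lemma~\ref{lem:walk} that whenever it is at a state $q$, the integers $N_2$ of the counters are $Kn_j+29$ for a configuration $(q,\bn)\approx\kappa$. At the end of the walk this gives the result.

We will use the following estimate. The interval $[s_2,t_2]$ consists of $g$, the three vertices $w_i$, two pins, and two flanks. By Lemma~\ref{lem:bounded} and \eqref{eq:finger},
\begin{equation}\label{eq:gap}
|\Delta_2-\theta_g|\leq3\cdot17+4\cdot2+6=65.
\end{equation}

Consider an excursion of the walk between two consecutive visits to states. It stays among the inner locations of a single transition. The integers $N_2$ of all other counters are constant, so we only consider the counter belonging to this transition.

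First suppose that the transition is $(q,j,0,q')$. Then $N_2$ is constant. If the excursion leaves by the edge through which it entered, then there is nothing to prove. Otherwise it contains a time with $\theta_c>-\frac32$ and a time with $\theta_c<-998$. As in \eqref{eq:diff}, we have
\[|\Delta_3-\Delta_2-\theta_c|=|\Theta+Z_3-Z_2|\leq24+8.\]
Since $\Delta_2$ changes by less than one, $\Delta_3$ must pass through an integer. Both $\ell_6$ and $\ell_7$ close $w_3$, so Proposition~\ref{prop:lock} shows that $\theta_g>-13$ at that time. By \eqref{eq:gap} we obtain $N_2<78$. Hence $n_j=0$, as required.

Now suppose that the transition is $(q,j,-,q')$. Then $N_1$ is constant during the excursion. If it avoids $\ell_3$, then $N_2$ is constant and the excursion returns to its starting point. So assume that it visits $\ell_3$. Consider the part before the first visit to $\ell_3$ and the part after the last visit. On each of them $N_2$ is constant, and agrees with its value at the adjacent state. A part on the side of $q$ contains a visit to $\ell_2$ and a time at which the guard on $y_0$ holds approximately, so Lemma~\ref{lem:copy} gives $N_2=N_1$ there. In the same way, $N_2=N_1-K$ on a part on the side of $q'$.

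If both parts are on the same side, then the configuration is unchanged. Otherwise the value of $N_2$ at $q'$ is its value at $q$ minus $K$. The part on the side of $q$ visits $\ell_1$, where $\theta_g<-499$. So by \eqref{eq:gap} the value at $q$ exceeds $29$, which means that the counter is at least one there. Hence the excursion applies the transition or its reverse to a configuration. This completes the induction.
\end{proof}

\subsection{Proofs of the main results}
Theorem~\ref{thm:intro2} is the combination of Corollary~\ref{cor:forward} and Proposition~\ref{prop:backward}.

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
Let $\equiv_i$ be the equivalence relation generated by the $i$-th computably enumerable subset of $\N^2$. Declare $(i,x)$ and $(i',y)$ to be equivalent if $i=i'$ and $x\equiv_iy$. After identifying $\N^2$ with $\N$, this is a computably enumerable equivalence relation to which all others reduce. Apply Lemma~\ref{lem:ceer} to it, and let $\Lambda$ be the algebra of the resulting counter system. Then (a) follows from Theorem~\ref{thm:intro2}.

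For (b), choose a computably enumerable set $\mathcal{H}\subset\N$ that is not computable, and let $x_*\in\mathcal{H}$. Apply (a) to the relation whose only nontrivial class is $\mathcal{H}$, and put $T_*=T_{x_*}$. Then $T_x\sim T_*$ if and only if $x\in\mathcal{H}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Both exchange graphs are the Hasse diagrams of the respective posets \cite{AIR, HU}. Hence the map $\bar F$ of Theorem~\ref{thm:dup} is a computable isomorphism of exchange graphs, and the modules $\bar F(T_x)$ and $\bar F(T_*)$ have the required properties. In either graph, the finitely many neighbors of a vertex can be computed, and isomorphism of modules is decidable. A computable bound on the distance to $T_*$ would therefore decide whether $T\sim T_*$ by a finite search, which is impossible.
\end{proof}

\end{document}
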